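\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{index}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title[Lichnerowicz vanishing in coarse $KO$-homology]{A Lichnerowicz Vanishing Theorem for Equivariant Coarse $KO$-Homology}
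\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable discrete group act properly by isometries on a complete spin $n$-manifold with scalar curvature at least $\kappa>0$. Under a condition on finite subgroups, we prove that the Dirac class is zero in the equivariant $KO$-homology of a Rips space, before any assembly map is applied. Neither cocompactness nor bounded geometry is required. For torsion-free groups the condition is empty, and the class vanishes at scale $Cn/\sqrt\kappa$, which is optimal up to the absolute constant $C$. In even dimensions it follows that the higher index vanishes in $K_0$ of the \emph{uncompleted} equivariant Roe algebra. The main step is to construct an equivariant family of enlargements of the metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lichnerowicz \cite{Lich} observed that positive scalar curvature makes the Dirac operator of a closed spin manifold invertible, so that its index is zero. The conclusion has since been extended to finer indices: by Rosenberg \cite{Ros} to the index in the $K$-theory of a group $C^*$-algebra, and by Roe \cite{Roe,Roe2} to the coarse index of a complete manifold. The maximal Roe algebra of Gong, Wang, and Yu \cite{GWY} carries a further refinement. Guo, Xie, and Yu \cite[Theorem 1.1]{GXY} proved that uniformly positive scalar curvature on a spin manifold $M^n$ forces
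$$\ind_{\max}(D)=0\in K_n(C^*_{\max}(M)^\Gamma).$$
Here the group $\Gamma$ need not act cocompactly, but $M$ must have bounded geometry and the action must be proper in a uniform sense. A quantitative form of their theorem appears in \cite{GXY2}.

These indices are all images of one topological class. Let $P_R(M)$ be the \emph{Rips space} of probability measures on $M$ whose support has diameter at most $R$. The Dirac class $[D]$ is carried along the maps
$$KO_n^\Gamma(M)\to\varinjlim_R KO^\Gamma_n(P_R(M))\to K_n(C^*_{\max}(M)^\Gamma)\to K_n(C^*(M)^\Gamma),$$
and the second group is the \emph{equivariant coarse $KO$-homology} of $M$. Maximal coarse assembly need not be rationally injective, even for spaces of bounded geometry \cite{O3}, so vanishing in this group is not a formal consequence of vanishing of the index. Nevertheless, Ma, Wang, Xie, Yu, and Zhu \cite{MWXYZ} recently proved such a vanishing theorem when $M$ is the universal cover of a closed spin manifold and $\Gamma$ is the deck group. They build on the metric deformations with which OpenAI proved rational inessentiality and a Urysohn width bound under positive scalar curvature \cite{O1,O2}.

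Our purpose is to prove vanishing in equivariant coarse $KO$-homology for actions that need be neither cocompact nor free, with no bound on the geometry. The action enters through a single quantity. For $p\in M$ and $r>0$, set
\begin{equation}\label{eq:sigma}
\sigma_r(p)=\sup_F\,\max_{\gamma\in F}\,d(p,\gamma p),
\end{equation}
where $F$ runs over the \emph{finite} subgroups of $\Gamma$ that are generated by elements moving $p$ a distance at most $r$. If $\Gamma$ is torsion-free, then $\sigma_r=0$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$, with a proper isometric action of a countable discrete group $\Gamma$ and a $\Gamma$-equivariant spin structure. Let $\kappa>0$ and $s\geq0$, and put
$$r=\frac{Cn}{\sqrt\kappa},\qquad R=2(r+s).$$
If $\Scal\geq\kappa$ and $\sigma_r\leq s$ on $M$, then the image of $[D]$ in $KO_n^\Gamma(P_R(M))$ is zero.

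More generally, suppose that these two inequalities hold outside a closed $\Gamma$-invariant set $Z$, and let $Z_R$ be the closed $R$-neighborhood of $Z$. Then the image of $[D]$ in $KO_n^\Gamma(P_R(M),P_R(Z_R))$ is zero.
\end{theorem}

Let $\C[M]^\Gamma$ be the $*$-algebra of invariant, locally compact operators with finite propagation on an admissible module. When $n$ is even, the usual index idempotent \cite[\S4.3]{GXY} defines a class $\ind_{\mathrm{alg}}(D)$ in the $K_0$-group of this ring.

\begin{corollary}\label{cor:main}
Let $M$ and $\Gamma$ be as above, with $\Scal\geq\kappa>0$ on $M$. Suppose that $\sigma_r$ is bounded for $r=Cn/\sqrt\kappa$. This holds if the finite subgroups of $\Gamma$ have bounded order, if the action is cocompact, or if it satisfies the standing assumption of \cite[\S2.2]{GXY}. Then $[D]$ vanishes in equivariant coarse $KO$-homology. If $n$ is even, then
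$$\ind_{\mathrm{alg}}(D)=0\in K_0(\C[M]^\Gamma).$$
\end{corollary}

Applying the maximal assembly map recovers \cite[Theorem 1.1]{GXY}. The relative statement in Theorem \ref{thm:main} is a $KO$-homological form of Roe's partial vanishing theorem \cite{Roe2}. Round spheres show that the order $n/\sqrt\kappa$ cannot be improved (Example \ref{ex:sphere}). We do not know whether the hypothesis on $\sigma_r$ can be omitted.

The geometric scheme of the proof is that of \cite{O1,O2}, which is also followed in \cite{MWXYZ}. One enlarges the metric in one direction at a time by solving an equation of Jang type (compare \cite{SY}), reduces gradients repeatedly with summable displacements, and charges the loss of curvature to the decrease of the inverse metric. The use of a parameter space also occurs in \cite{MWXYZ} and goes back to \cite{CGM}. We need a deformation that is compactly supported, natural in parameters, and effective at scale $n/\sqrt\kappa$, and we construct it in full. Our equation has a potential that depends on the volume distortion accumulated so far, which gives an estimate independent of the number of overlapping steps. In place of the completion and nilpotence argument of \cite{MWXYZ}, we use an explicit Kasparov homotopy and a theorem of Meyer and Nest.

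The paper is arranged as follows. Section \ref{sec:prelim} treats the condition on the action and the $KK$-theory that we use. In section \ref{sec:stretch} we construct the family of metrics. In section \ref{sec:proof} we pass to the Dirac operators of this family and prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Equivariant coarse $KO$-homology}\label{sec:prelim}

\subsection{Notation}
From now on $M$ and $\Gamma$ are as in Theorem \ref{thm:main}. The given metric is $g_0$, with distance $d$ and volume measure $\mu$. The open and closed $r$-neighborhoods of a set $A$ with respect to $d$ are $B(A,r)$ and $\overline B(A,r)$. Every metric $g\geq g_0$ is complete.

Continuity of a family of smooth tensors refers to $C^\infty$ convergence on compact sets. A family $(T_\lambda)$ is \emph{equivariant} if $T_{\gamma\lambda}=\gamma_*T_\lambda$.

\subsection{The condition on finite subgroups}

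\begin{lemma}\label{lem:sigma}
The function $\sigma_r$ is bounded in each of the following cases:
\begin{enumerate}[(i)]
\item all finite subgroups of $\Gamma$ have order at most $m$, in which case $\sigma_r\leq(m-1)r$;
\item there is $A\subseteq M$ with $\Gamma A=M$ such that $\{\gamma : d(A,\gamma A)\leq r\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element of a group $F$ in \eqref{eq:sigma} is a product of at most $|F|-1$ generators, so it moves $p$ at most $(|F|-1)r$. This proves (i). In (ii) we may take $p\in A$, since $\sigma_r$ is $\Gamma$-invariant. The generators then lie in a fixed finite set, so only finitely many groups $F$ occur.
\end{proof}

Condition (ii) holds for cocompact actions. The assumption of \cite[\S2.2]{GXY} says that it holds for every $r$, with $A$ a basic domain.

\subsection{Rips spaces and the Dirac class}
For a second countable, locally compact, proper $\Gamma$-space $P$ and a closed invariant subset $P'$, we use Kasparov's groups \cite{Kas}
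$$KO_n^\Gamma(P)=KKO^\Gamma(C_0(P),\mathrm{Cl}_n),\qquad KO_n^\Gamma(P,P')=KO_n^\Gamma(P\setminus P').$$
Let $S$ be the $\mathrm{Cl}_n$-linear spinor bundle and $D$ its Dirac operator. The class $[D]\in KO_n^\Gamma(M)$ is represented by $D(D^2+1)^{-1/2}$ on $L^2(S)$.

Give $P_R(M)$ the weakest topology for which $\fm\mapsto\fm(f)$ is continuous for all $f\in C_c(M)$. The measures in $P_R(M)$ supported in a given compact set form a compact set. Hence the functions $\fm\mapsto\fm(f)$ have compact support, and $P_R(M)$ is a second countable, locally compact, proper $\Gamma$-space. Point masses give a proper equivariant map $\iota\colon M\to P_R(M)$. The image of $[D]$ in Theorem \ref{thm:main} is $\iota_*[D]$.

\subsection{The parameter space}\label{subsec:E}
Let $E$ be a second countable, locally compact model of the universal proper $\Gamma$-space \cite[\S4]{KS}. We use the following result of Meyer and Nest. It is contained in Theorem 7.1 of \cite{MN} and its corollaries, which hold for real $C^*$-algebras as well \cite[\S1.1]{MN}.

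\begin{theorem}\label{thm:MN}
If $A$ and $B$ are separable $\Gamma$-$C^*$-algebras and $A$ is proper, then the map
$$p_E^*\colon KK^\Gamma(A,B)\to RKK^\Gamma(E;A,B),$$
which sends a cycle to the constant family over $E$, is an isomorphism.
\end{theorem}

This applies to $KO_n^\Gamma(P)$, since $C_0(P)$ is proper and $\mathrm{Cl}_n$ is $KKO$-equivalent to $C_0(\R^k)$ for a suitable $k$.

The action on $E$ is proper and $E/\Gamma$ is paracompact. We may therefore fix countably many finite subgroups $F_m$, relatively compact $F_m$-invariant open sets $U_m\subseteq E$, and $\Gamma$-invariant continuous functions $\beta_m\colon E\to[0,1]$ such that:
\begin{itemize}
\item $\gamma\overline U_m\cap\overline U_m=\emptyset$ for $\gamma\notin F_m$;
\item a compact subset of $E$ meets $\gamma U_m$ for only finitely many $(\gamma,m)$;
\item $\supp\beta_m\subseteq\Gamma U_m$, and $\max_m\beta_m=1$ everywhere.
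\end{itemize}

\section{Enlarging the metric}\label{sec:stretch}

For a metric $g\geq g_0$, define $\ell\geq0$ by $d\mathrm{vol}_g=e^\ell\mu$, and put
$$v=1+\frac{\ell}{n},\qquad \cR(g)=\Scal_g+2\Delta_g\ell-|\nabla\ell|_g^2,\qquad \dv X=\dv_gX-X(\ell),$$
where $\Delta_g=\dv_g\nabla$. Thus $\cR(g)$ is Perelman's weighted scalar curvature \cite{Per} for the fixed measure $\mu$, and $\dv$ is the divergence with respect to $\mu$. The goal of this section is the following theorem, which uses neither the spin structure nor positivity of the curvature.

\begin{theorem}\label{thm:stretch}
There is an absolute constant $C_2$ such that for every $\delta>0$ there is a continuous $\Gamma$-equivariant family of metrics $g_{z,\tau}$, for $(z,\tau)\in E\times[0,\infty)$, with these properties:
\begin{enumerate}[(i)]
\item $g_{z,\tau}\geq g_{z,0}=g_0$;
\item $\cR(g_{z,\tau})\geq\Scal_{g_0}-C_2n^2/\delta^2$ at every point;
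\item if the $g_{z,\tau}$-distance from $p$ to $q$ is less than $2^{\tau-1}\delta$, then
$$d(p,q)\leq\sigma_{28\delta}(p)+14\delta.$$
\end{enumerate}
\end{theorem}

We obtain it by iterating the next proposition. Primes denote quantities attached to $g'$.

\begin{proposition}\label{prop:step}
There are absolute constants $c_0,C_0>0$ for which the following holds. Let $\delta,e>0$, let $F\leq\Gamma$ be finite, let $K\subseteq M$ be non-empty, compact and $F$-invariant, and let $\Lambda$ be a compact metrizable $F$-space. Let $(g,x)=(g_\lambda,x_\lambda)_{\lambda\in\Lambda}$ be a continuous $F$-equivariant family of metrics $g\geq g_0$ and smooth functions $x$, with $\supp x\subseteq K$ and $|dx|_g\leq1$. Then there is a continuous $F$-equivariant family $(g',x')$ with $g'\geq g$ such that:
\begin{enumerate}[(a)]
\item $(g',x')=(g,0)$ outside $B(K,15\delta)$, and on all of $M$ for those $\lambda$ with $x_\lambda=0$;
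\item $|x'-x|\leq\delta$ and $|dx'|_{g'}\leq\frac12$;
\item at every point,
$$\cR(g')-\cR(g)\geq\frac{n^2}{\delta^2}\Big[c_0(v'^2-v^2)-\frac{C_0}{n}\,v^{7/4}\big(|dx|_g^2-|dx|_{g'}^2\big)\Big]-e.$$
\end{enumerate}
\end{proposition}

The point of (c) is that the gain telescopes and has a larger exponent in $v$ than the loss.

\subsection{Enlargements of rank one}

\begin{lemma}\label{lem:rankone}
Let $u$ be a smooth function on an open set where $t=|\nabla u|_g>0$. Put $\nu=\nabla u/t$ and $H=\dv_g\nu$. Let $\theta=\theta(t)\in(0,1)$ be smooth, with
\begin{equation}\label{eq:slope}
0\leq\frac{d\log(t\theta)}{d\log t}\leq1.
\end{equation}
Put $w=\sqrt{1-\theta^2}$ and $X=w\nu$, and define $g'$ by $g'^{-1}=g^{-1}-X\otimes X$. Then $|du|_{g'}=\theta t$, $\ell'=\ell-\log\theta$, and
\begin{equation}\label{eq:rankone}
\cR(g')-\cR(g)\geq 2X(\dv X)+(\dv X)^2+(\nu w)^2+\frac{w^2H^2}{n-1}.
\end{equation}
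\end{lemma}

\begin{proof}
Locally $g=t^{-2}du^2+g_u$ and $g'=(\theta t)^{-2}du^2+g_u$, where $g_u$ is the metric on the level set $\Sigma$. This gives the first two assertions. If $A$ is the second fundamental form of $\Sigma$, then
\begin{align*}
\Scal_g&=\Scal_\Sigma-|A|^2-H^2-2\nu H-2t\,\Delta_\Sigma(t^{-1}),\\
\Delta_g\ell&=\Delta_\Sigma\ell-\langle\nabla^\Sigma\log t,\nabla^\Sigma\ell\rangle+\nu\nu\ell+H\,\nu\ell.
\end{align*}
Put $\phi=\ell+\log t$ and $Q(f)=(\dv(f\nu))^2+2f\,\nu(\dv(f\nu))$. Since $\dv\nu=H-\nu\ell$, these formulas combine to
$$\cR(g)=\Scal_\Sigma+2\Delta_\Sigma\phi-|\nabla^\Sigma\phi|^2-|\nabla^\Sigma\log t|^2-|A|^2-Q(1).$$
Passing to $g'$ leaves $g_u$, $\phi$ and $\dv$ unchanged. It replaces $t$, $A$ and $Q(1)$ by $\theta t$, $\theta A$ and $Q(\theta)$. By \eqref{eq:slope},
$$\cR(g')-\cR(g)\geq w^2|A|^2+Q(1)-Q(\theta).$$
Expanding the definition gives
$$Q(f)=f^2Q(1)+2(\dv\nu)\,\nu(f^2)+\nu\nu(f^2)-(\nu f)^2.$$
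As $w^2+\theta^2=1$, we get $Q(1)-Q(\theta)=Q(w)+(\nu w)^2+(\nu\theta)^2$. Finally, $|A|^2\geq H^2/(n-1)$.
\end{proof}

\subsection{The equation}
Fix the data of Proposition \ref{prop:step}. Until the end of its proof, $C$ denotes a constant that may depend on these data, but not on $\lambda$ or on the parameter $\eps$ below.

We first move to a closed manifold. Choose a smooth $F$-invariant function $\rho$ with $|\rho-d(\cdot,K)|<\delta$ and $|d\rho|_{g_0}\leq2$. Let $\Omega$ be its sublevel set at a regular value in $(16\delta,17\delta)$. Let $N\supseteq\Omega$ be the $F$-equivariant double of $\Omega$, or $\Omega$ itself if it has no boundary. Extend $g_0|_\Omega$ to an invariant metric on $N$. Replace $g$ by $g_0+\chi_1(g-g_0)$, where $\chi_1$ is an invariant cut-off supported in the interior of $\Omega$ and equal to $1$ on $\{\rho\leq15\delta\}$. Extend $x$ by zero. Truncate $\rho$ smoothly between the values $14\delta$ and $15\delta$ and extend it by a constant, keeping $|d\rho|_{g_0}\leq2$. Nothing has changed on $\{\rho\leq14\delta\}$, and we still have $g\geq g_0$.

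Fix a smooth function $J$ on $[0,\infty)$ with
$$J=1\text{ on }[0,\tfrac14],\qquad J=9t^2\text{ on }[\tfrac12,\infty),\qquad 0\leq tJ'\leq2J.$$
Then $9t^2\leq J\leq\max(1,16t^2)$. For $0<\eps<1$, define functions of $t$ by
$$\theta=(J+\eps^2t^2)^{-1/2},\qquad w=\sqrt{1-\theta^2},\qquad W=\sqrt{w^2+\eps}.$$
They satisfy \eqref{eq:slope} and
\begin{equation}\label{eq:theta}
\theta t\leq\tfrac13,\qquad w=\eps\theta t\ \text{ for }t\leq\tfrac14,\qquad \theta^{-1}\leq5t\ \text{ for }t\geq\tfrac14.
\end{equation}
The quotient $w/t=\theta\sqrt{\eps^2+(J-1)/t^2}$ is a smooth positive function of $t^2$. So, with $t=|\nabla u|$, the vector field $X=X[u]=(w/t)\nabla u$ depends smoothly on $\nabla u$. Its derivative $\fa$ with respect to $\nabla u$ is symmetric, with eigenvalues $w/t$ and $dw/dt\geq\eps^2\theta^4t/w$. In particular $\fa$ is positive definite, and
$$\dv X=\tr(\fa\nabla^2u)-X(\ell).$$

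For $|a|<1$ and $v\geq1$, put
$$\Phi(a)=\frac{a}{(1-a^2)^5},\qquad \Psi(a,v)=\frac{va}{80}+(1+v^{-1/6})\Phi(a),$$
and let $\psi(\xi,\ell)=\frac n\delta\,\Psi(\frac\xi\delta,1+\frac\ell n)$. The equation to be solved on $N$ is
\begin{equation}\label{eq:pde}
\dv X[u]=W\,\psi(u-x,\ell),\qquad |u-x|<\delta.
\end{equation}
Subscripts $1$ and $2$ on $\Psi$ and $\psi$ denote partial derivatives.

\begin{lemma}\label{lem:profile}
Let $Y=\frac16v^{-7/6}\Phi^2$. There is an absolute constant $C_1$ such that:
\begin{enumerate}[(i)]
\item $\Psi_1\geq1+v/80$ and $|\Psi_2|\leq|\Psi|\leq\Psi_1$;
\item $b\Psi\Psi_2+\Psi_2^2\leq\frac1{16}\Psi_1-Y$ for $2\leq b\leq4$;
\item $4\Psi_1-Y\leq C_1v^{7/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume $a\geq0$. There $\Psi$ is convex in $a$ and vanishes at $0$, so $\Psi\leq\Psi_1$. Also $\Phi'\geq1$. We have $\Psi_2=a/80-m$ with $m=\frac16v^{-7/6}\Phi$, and both $a/80$ and $m$ lie in $[0,\Psi]$. This proves (i), and it gives
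$$b\Psi\Psi_2+\Psi_2^2\leq\Big(\frac{4a}{80}-2m\Big)\Psi+\Big(\frac a{80}+m\Big)\Psi\leq\frac{\Psi_1}{16}-m\Phi,$$
which is (ii).

For (iii), put $y=(1-a^2)^{-1}$. Then $\Phi'=(1+9a^2)y^6$, so $4\Psi_1\leq v/20+80y^6$. This settles the case $y\leq2$. If $y\geq2$, then $Y\geq\frac1{12}v^{-7/6}y^{10}$. Hence either $Y\geq80y^6$, or $y^4\leq960v^{7/6}$ and so $y^6\leq960^{3/2}v^{7/4}$.
\end{proof}

\subsection{Estimating the curvature}

\begin{lemma}\label{lem:curv}
Let $u$ be a smooth solution of \eqref{eq:pde}, and let $g'^{-1}=g^{-1}-X\otimes X$. Then the inequality in Proposition \ref{prop:step}(c) holds on $N$ with $c_0=1/1600$, $C_0=2C_1$, and $C\eps$ in place of $e$.
\end{lemma}

\begin{proof}
On the interior of $\{t=0\}$ we have $g'=g$. By continuity, it is enough to work where $t>0$. Put $\alpha=w^2/W^2\in[0,1]$. We have
$$w\,\nu W=\alpha W\nu w,\qquad \nu\psi=\psi_1(t-\nu x)+\psi_2\,\nu\ell,\qquad w\,\nu\ell=\nu w+wH-W\psi,$$
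the last identity being \eqref{eq:pde}. So the right side of \eqref{eq:rankone} equals
\begin{multline*}
2wW\psi_1(t-\nu x)+W^2(\psi^2-2\psi\psi_2)\\
+\Big[(\nu w)^2+2W(\alpha\psi+\psi_2)\,\nu w\Big]+\Big[\frac{w^2H^2}{n-1}+2W\psi_2\,wH\Big].
\end{multline*}
Completing the square in each bracket bounds this from below by
$$2wW\psi_1(t-\nu x)+W^2\big[(1-\alpha^2)\psi^2-2(1+\alpha)\psi\psi_2-n\psi_2^2\big].$$
The quantities $\psi_1$, $\psi\psi_2$ and $n\psi_2^2$ are $n/\delta^2$ times $\Psi_1$, $\Psi\Psi_2$ and $\Psi_2^2$ respectively. Lemma \ref{lem:profile}(ii) now gives
\begin{equation}\label{eq:G}
G:=\frac{\delta^2}{n}\big(\cR(g')-\cR(g)\big)\geq2wW\Psi_1(t-\nu x)-W^2\Big(\frac{\Psi_1}{16}-Y\Big).
\end{equation}

Suppose first that $w^2\leq\eps$. Since $|\nu x|\leq1$ and $W^2\leq2\eps$, we get
$$G\geq-W^2(4\Psi_1-Y)\geq-2\eps C_1v^{7/4}.$$
Also $v'^2-v^2\leq C\eps$, and the claim follows.

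Now suppose that $w^2>\eps$. Then $t>\frac14$ by \eqref{eq:theta}, and $w^2\leq W^2\leq2w^2$. From $2\,\nu x\leq\frac14+4(\nu x)^2$ we get $2(t-\nu x)\geq t-4(\nu x)^2$. Using \eqref{eq:G}, $Y\geq Y(\nu x)^2$ and Lemma \ref{lem:profile},
\begin{align*}
G&\geq w^2\Psi_1\big(t-\tfrac18\big)-W^2(\nu x)^2(4\Psi_1-Y)\\
&\geq\frac{vw^2t}{160}-2C_1v^{7/4}(Xx)^2.
\end{align*}
Here $(Xx)^2=|dx|_g^2-|dx|_{g'}^2$. Finally, with $l=-\log\theta=n(v'-v)$,
$$n(v'^2-v^2)\leq v(2l+l^2)\leq2v(\theta^{-1}-1)\leq2vw^2\theta^{-1}\leq10vw^2t,$$
by \eqref{eq:theta}. This proves the claim.
\end{proof}

\subsection{Existence and decay of solutions}

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:pde} has a unique smooth solution $u$. It depends continuously and equivariantly on $\lambda$, and $|\nabla u|\leq T$ for a constant $T$ independent of $\eps$ and $\lambda$.
\end{lemma}

\begin{proof}
At a local maximum of a difference $u_1-u_2$, the gradients agree and $\dv X[u_1]\leq\dv X[u_2]$. Since $\psi_1>0$, this gives uniqueness. Comparing $u$ with $x$ in the same way bounds $W|\psi|$ at a positive maximum or negative minimum of $u-x$. As $W\geq\sqrt\eps$ and $\Phi$ is unbounded at $\pm1$, we get $|u-x|\leq\delta_\eps<\delta$.

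Next, $\nabla X=\fa\nabla^2u$, and so $\nabla_{\nabla u}X=\frac12\fa\nabla t^2$. Taking the divergence and commuting derivatives gives
\begin{equation}\label{eq:bochner}
\tfrac12\dv(\fa\nabla t^2)=\tr\big(\fa(\nabla^2u)^2\big)+\langle\nabla u,\nabla(W\psi)\rangle+(\Ric+\nabla^2\ell)(X,\nabla u).
\end{equation}
At a positive maximum of $t$, the left side is non-positive and $\nabla W=0$. Dividing by $Wt$ and using $w\leq W$, we find
$$\psi_1(t-1)\leq|\psi_2||\nabla\ell|+|\Ric+\nabla^2\ell|.$$
Lemma \ref{lem:profile}(i) gives $\psi_1\geq n/\delta^2$ and $|\psi_2|\leq\delta\psi_1/n$. Hence $t\leq T$.

For fixed $\eps$, the equation is therefore uniformly elliptic with bounded right side. The H\"older estimate for the gradient \cite[Theorem 13.1]{GT} and the Schauder estimates bound $u$ in every $C^k$. All these bounds are uniform in $\lambda$, and also when $x$ is replaced by $ax$ with $0\leq a\leq1$. For $a=0$ the solution is $u=0$. The linearized operator is elliptic with zeroth-order coefficient $-W\psi_1<0$, so it is invertible. The continuity method gives a solution for $a=1$. Continuity and equivariance in $\lambda$ follow from uniqueness and the uniform bounds.
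\end{proof}

\begin{lemma}\label{lem:decay}
As $\eps\to0$, we have $u\to0$ in $C^3$ and $X\to0$ in $C^2$ on $\{\rho\geq13\delta\}$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
We may assume that this set is non-empty. Put $k=\eps^{-1/5}$ and
$$\bar u=\frac1{8k}\log\big(1+\exp(k(10\delta-\rho))\big).$$
Then $|\nabla\bar u|\leq\frac14$ and $|\nabla\bar u|+|\nabla^2\bar u|\leq Ck^2\bar u$. By \eqref{eq:theta}, $\dv X[\bar u]\leq C\eps^{3/5}\bar u$. On $\{\rho\geq2\delta\}$ we have $x=0$, and where $\rho=2\delta$ we have $|u|<\delta\leq\bar u$. A positive maximum of $u-\bar u$ on this set would be interior, and there
$$\eps^{1/2}n\delta^{-2}\,\bar u\leq W\psi(u,\ell)\leq\dv X[\bar u]\leq C\eps^{3/5}\bar u.$$
This is impossible for small $\eps$. The same argument applies to $-u$, so
$$|u|\leq\omega:=\exp(-\delta\eps^{-1/5})\qquad\text{on }\{\rho\geq11\delta\}.$$

We turn to the gradient. For $|\nabla u|\leq T$, the quantities $\fa$, $\fa^{-1}$, and the derivatives of $\fa$ and $W$ with respect to $\nabla u$ are bounded by $C$ times a fixed power of $1/\eps$. With $L$ another bound of this form, \eqref{eq:bochner} and a direct computation give, on $\{\rho\geq11\delta\}$,
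\begin{align*}
\tr\big(\fa\nabla^2(t^2)\big)&\geq L^{-1}|\nabla^2u|^2-L(1+|\nabla^2u|)(1+|\nabla t^2|),\\
\tr\big(\fa\nabla^2(u^2/\omega)\big)&\geq t^2/(L\omega)-L|\nabla^2u|.
\end{align*}
Fix a smooth $\zeta\geq0$ equal to $T^2+2$ on $\{\rho\leq11\delta\}$ and to $0$ on $\{\rho\geq12\delta\}$. The maximum of $t^2+u^2/\omega-\zeta$ over $\{\rho\geq11\delta\}$ is non-negative, so it is attained where $\rho>11\delta$. At that point $|\nabla t^2|\leq2T+|\nabla\zeta|\leq C$, and
$$0\geq L^{-1}|\nabla^2u|^2-CL(1+|\nabla^2u|)+t^2/(L\omega).$$
Hence $t^2\leq CL^4\omega$ there. It follows that $t^2\leq(CL^4+1)\omega$ on $\{\rho\geq12\delta\}$. On this set, then, $u=O(\eps^m)$ in $C^1$ for every $m$.

In particular $t\leq\frac14$ on this set for small $\eps$. So $X=\eps\theta\nabla u$ with $\theta=(1+\eps^2t^2)^{-1/2}$, and \eqref{eq:pde} reads
$$\dv(\theta\nabla u)=\eps^{-1/2}(1+\eps\theta^2t^2)^{1/2}\,\psi(u,\ell).$$
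The left side has structure constants independent of $\eps$, and the right side is bounded. By \cite[Theorem 13.1]{GT}, $u$ is uniformly bounded in some $C^{1,\alpha}$ on compact subsets of $\{\rho>12\delta\}$. Recall that $\psi(0,\ell)=0$. Two applications of the interior Schauder estimates, each losing a factor $\eps^{-1/2}$, give $u=O(\eps^m)$ in $C^3$ on $\{\rho\geq13\delta\}$ for every $m$. The assertion about $X$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Choose an $F$-invariant cut-off $0\leq\chi\leq1$ that equals $1$ on $\{\rho\leq13\delta\}$ and is supported in $\{\rho<14\delta\}$. On $M$, set
$$x'=\chi u,\qquad g'^{-1}=g^{-1}-\chi^2X\otimes X.$$
Since $|X|<1$, this defines a metric $g'\geq g$. Property (a) holds because $u=0$ when $x=0$. On $\{\rho<13\delta\}$, properties (b) and (c) hold for small $\eps$ by \eqref{eq:theta} and Lemma \ref{lem:curv}. On $\{13\delta\leq\rho\leq14\delta\}$ we have $x=0$, and Lemma \ref{lem:decay} shows that $x'\to0$ in $C^1$ and $g'\to g$ in $C^2$. So (b) and (c) hold there too for small $\eps$. Elsewhere they are trivial. One value of $\eps$ serves for all $\lambda\in\Lambda$.
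\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{thm:stretch}]
Choose a locally finite set $\{p_i\}\subseteq M$ such that the balls $B(p_i,\delta)$ cover $M$. Let $F_m$, $U_m$, $\beta_m$ be as in subsection \ref{subsec:E}, and enumerate the pairs $(m,i)$ by $j=1,2,\dots$. For $j=(m,i)$, smoothing and averaging give a smooth $F_m$-invariant function $f_j$ with
$$|df_j|_{g_0}\leq1,\qquad f_j=11\delta\text{ on }B(F_mp_i,\delta),\qquad\supp f_j\subseteq B(F_mp_i,13\delta).$$
Put $x^0_{j,z}=\beta_m(z)\,\gamma_*f_j$ for $z\in\gamma U_m$, and $x^0_{j,z}=0$ for $z\notin\Gamma U_m$.

By induction on $k$, we construct $g_{z,\tau}$ for $\tau\leq k$, together with continuous equivariant families $x^k_{j,z}$ such that:
\begin{itemize}
\item $|dx^k_{j,z}|\leq1$ with respect to $g_{z,k}$;
\item $x^k_{j,z}=0$ when $\beta_m(z)=0$;
\item $\supp x^k_{j,z}\subseteq\overline B(F_mp_i,r_k)$ for $z\in\overline U_m$.
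\end{itemize}
Here $r_0=13\delta$, $r_k=r_{k-1}+15\delta_k$, and $\delta_k=2^{k/2}\delta$.

For $\tau\in[k-1,k]$, start from $g^{(0)}=g_{z,k-1}$ and define $g^{(1)}\leq g^{(2)}\leq\cdots$ in turn. At step $j=(m,i)$, apply Proposition \ref{prop:step} to $g^{(j-1)}$ and $x_j=(\tau-k+1)x^{k-1}_{j,z}$, with $\delta_k$ in place of $\delta$ and
$$F=F_m,\quad \Lambda=\overline U_m\times[k-1,k],\quad K=\overline B(F_mp_i,r_{k-1}),\quad e=2^{-j}n^2\delta_k^{-2}.$$
Extend the result $(g^{(j)},x_j')$ equivariantly to $z\in\Gamma\overline U_m$, and by $(g^{(j-1)},0)$ to all other $z$. By (a), this family is continuous on $E\times[k-1,k]$.

On a compact subset of $E\times M$, only finitely many steps change the metric. Hence $g_{z,\tau}=\lim_jg^{(j)}$ is a continuous equivariant family of smooth metrics. By (a) it agrees at $\tau=k-1$ with the metric already defined. Setting $x^k_{j,z}=2x'_j$ at $\tau=k$ completes the induction, and (i) is clear.

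To prove (ii), note that $|dx_j|\leq1$ with respect to $g^{(0)}$ for all $j$. Taking traces with respect to $g^{(0)}$,
$$\sum_j\big(|dx_j|^2_{g^{(j-1)}}-|dx_j|^2_{g^{(j)}}\big)\leq\sum_j\tr\big((g^{(j-1)})^{-1}-(g^{(j)})^{-1}\big)\leq n.$$
Let $v_l$ be the function $v$ of the metric $g_{z,\min(l,\tau)}$, so that $v_0=1$. Since $v$ never decreases, summing (c) over all the steps gives
\begin{align*}
\cR(g_{z,\tau})-\Scal_{g_0}
&\geq\frac{n^2}{\delta^2}\sum_{l=1}^k2^{-l}\big[c_0(v_l^2-v_{l-1}^2)-C_0v_l^{7/4}-1\big]\\
&\geq\frac{n^2}{\delta^2}\Big(-\frac{c_0}2+\sum_{l=1}^k2^{-l}\Big[\frac{c_0}2v_l^2-C_0v_l^{7/4}-1\Big]\Big).
\end{align*}
The last bracket is bounded below by an absolute constant. This proves (ii).

For (iii), let $k=\lfloor\tau\rfloor$. By (b),
\begin{equation}\label{eq:displacement}
|2^{-k}x^k_{j,z}-x^0_{j,z}|\leq\sum_{l\geq1}2^{1-l}\delta_l<5\delta.
\end{equation}
Choose $m$ and $\gamma$ with $\beta_m(z)=1$ and $z\in\gamma U_m$, and then $i$ with $d(p,\gamma p_i)<\delta$. For $j=(m,i)$ we have $x^0_{j,z}(p)=11\delta$. By hypothesis, $p$ and $q$ are joined by a path of $g_{z,k}$-length less than $2^k\delta$. Along it $2^{-k}x^k_{j,z}$ varies by less than $\delta$, so $x^0_{j,z}>0$ by \eqref{eq:displacement}. The path therefore lies in $F\cdot B(p,14\delta)$, where $F=\gamma F_m\gamma^{-1}$.

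Let $F'\leq F$ be generated by the elements of $F$ that move $p$ at most $28\delta$. Translates of $B(p,14\delta)$ by elements of different left cosets of $F'$ in $F$ are disjoint. So the path stays in $F'\cdot B(p,14\delta)$, and $d(p,q)\leq\sigma_{28\delta}(p)+14\delta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now turn the family of Theorem \ref{thm:stretch} into a Kasparov homotopy, and then pass to the algebraic index.

\subsection{A family of Dirac operators}
For $g\geq g_0$, the unique positive symmetric isometry $(TM,g_0)\to(TM,g)$ identifies the frame bundles, and hence the spinor bundles, of the two metrics. Multiplication by $e^{\ell/2}$ identifies the $L^2$-spaces. These identifications commute with multiplication by functions and are natural under $\Gamma$. We may thus regard the Dirac operator of $g$ as a self-adjoint operator on $L^2(S)$.

\begin{lemma}\label{lem:dirac}
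Let $g_\lambda\geq g_0$ and $h_\lambda>0$ depend continuously on a point $\lambda$ of a metrizable space. Let $D_\lambda$ be the Dirac operator of $g_\lambda$, and $\cF_\lambda=D_\lambda(D_\lambda^2+h_\lambda^2)^{-1/2}$.
\begin{enumerate}[(i)]
\item The family $\cF_\lambda$ is strongly continuous. If $\lambda\mapsto b_\lambda\in C_0(M)$ is norm continuous, then $[\cF_\lambda,b_\lambda]$ and $b_\lambda(1-\cF_\lambda^2)$ are norm-continuous families of compact operators.
\item If $b$ is Lipschitz with compact support and $|db|_{g_\lambda}\leq L$, then $\|[\cF_\lambda,b]\|\leq L/h_\lambda$.
\item If moreover $\cR(g_\lambda)\geq\kappa/2$ near $\supp b$, then
$$\|b(1-\cF_\lambda^2)\|\leq\sqrt{8/\kappa}\,\big(L+h_\lambda\|b\|_\infty\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may complexify. With $a=\sqrt{h_\lambda^2+y^2}$, we have the strongly convergent integral
$$\cF_\lambda=\frac1{2\pi}\int_\R\big((D_\lambda+ia)^{-1}+(D_\lambda-ia)^{-1}\big)\,dy.$$
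Writing $c_\lambda$ for Clifford multiplication, we get
\begin{equation}\label{eq:comm}
[\cF_\lambda,b]=-\frac1{2\pi}\sum_\pm\int_\R(D_\lambda\pm ia)^{-1}c_\lambda(db)(D_\lambda\pm ia)^{-1}\,dy,
\end{equation}
which proves (ii).

The $D_\lambda$ have the common core $C_c^\infty(S)$, on which they vary continuously. So their resolvents, and the $\cF_\lambda$, are strongly continuous. Let $f\in C_c^\infty(M)$. As $\lambda$ runs over a compact set, the operators $f(D_\lambda\pm ia)^{-1}$ map the unit ball into one compact set, by the local elliptic estimate and Rellich's lemma. Their adjoints are strongly continuous, so they are norm continuous in $\lambda$. Together with \eqref{eq:comm} and $1-\cF_\lambda^2=h_\lambda^2(D_\lambda^2+h_\lambda^2)^{-1}$, this gives (i) for a constant family $b\in C_c^\infty(M)$. The general case follows by uniform approximation.

For a compactly supported smooth spinor $\xi$, the Lichnerowicz formula and integration by parts give
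$$\int|D_\lambda\xi|^2=\int\big|\nabla\xi+\tfrac12\,d\ell\otimes\xi\big|^2+\frac14\int\cR(g_\lambda)|\xi|^2,$$
with all quantities taken in the metric $g_\lambda$. The identity extends to compactly supported $H^1$ spinors. Now let $\|\eta\|\leq1$ and $\xi=(1-\cF_\lambda^2)\eta$. Then $\|\xi\|\leq1$ and $\|D_\lambda\xi\|\leq h_\lambda$, so
$$\sqrt{\kappa/8}\,\|b\xi\|\leq\|D_\lambda(b\xi)\|\leq L+h_\lambda\|b\|_\infty.$$
This is (iii).
\end{proof}

\subsection{Vanishing of the Dirac class}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the relative statement; the first statement is the case $Z=\emptyset$. Take $C=28\sqrt{2C_2}$ and $\delta=r/28$. For $\lambda=(z,\tau)$, let $g_\lambda$ be the metric of Theorem \ref{thm:stretch} and $d_\lambda$ its distance. Then $\cR(g_\lambda)\geq\kappa/2$ on $M\setminus Z$. Since $g_\lambda\geq g_0$, the function $d_\lambda(p,q)$ is jointly continuous in $(\lambda,p,q)$.

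We first define maps to the Rips space. Choose a continuous $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,s+\frac34r]$ and to $0$ on $[s+r,\infty)$. Put
\begin{gather*}
\omega_\lambda(p,q)=\chi(d(p,q))\,\max\Big(0,\,1-\frac{d_\lambda\big(p,\overline B(q,r/4)\big)}{2^{\tau-1}\delta}\Big),\\
\iota_\lambda(p)=\frac{\omega_\lambda(p,\cdot)\,\mu}{\int_M\omega_\lambda(p,q)\,d\mu(q)}.
\end{gather*}
The denominator is at least $\mu(B(p,r/4))$, and $\iota_\lambda(p)$ is supported in $\overline B(p,R/2)$. So the $\iota_\lambda\colon M\to P_R(M)$ form a continuous equivariant family of proper maps. At $\tau=0$ the map is independent of $z$, and linear interpolation of measures is a proper equivariant homotopy from it to $\iota$.

Suppose that $p\notin Z$ and that the second factor of $\omega_\lambda(p,q)$ is non-zero. Then $d(p,q)\leq s+\frac34r$ by Theorem \ref{thm:stretch}(iii), so the first factor is $1$. Hence
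\begin{equation}\label{eq:lip}
|\omega_\lambda(p,q)-\omega_\lambda(p',q)|\leq2^{1-\tau}\delta^{-1}d_\lambda(p,p')\qquad(p,p'\notin Z).
\end{equation}

Let $O=P_R(M)\setminus P_R(Z_R)$. By the Stone--Weierstrass theorem, $C_0(O)$ is generated by the functions
$$a(\fm)=\fm(f)\,\fm(f'),\qquad f\in C_c(M\setminus Z_R),\quad f'\in C_c(M).$$
For such an $a$, all the functions $b_\lambda=a\circ\iota_\lambda$ are supported in the compact set $\overline B(\supp f,R/2)$, which is disjoint from $Z$. For $p$ near this set, the denominator of $\iota_\lambda(p)$ is bounded below and $q$ ranges over a fixed compact set. So \eqref{eq:lip} gives $|db_\lambda|_{g_\lambda}\leq C_a2^{-\tau}$, with $C_a$ independent of $\lambda$. Apply Lemma \ref{lem:dirac} with $h_\lambda=2^{-\tau/2}$. The operators $[\cF_\lambda,b_\lambda]$ and $b_\lambda(1-\cF_\lambda^2)$ are compact and norm continuous in $\lambda$, and
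\begin{equation}\label{eq:small}
\|[\cF_\lambda,b_\lambda]\|+\|b_\lambda(1-\cF_\lambda^2)\|\leq C_a'\,2^{-\tau/2}.
\end{equation}

Now regard
$$\mathcal E=C_0\big(E\times[0,\infty),L^2(S)\big)$$
as a graded Hilbert module over $C_0(E\times[0,\infty])\otimes\mathrm{Cl}_n$. Its fibers at $\tau=\infty$ are zero. Its compact operators are the norm-continuous families of compact operators that vanish at infinity on $E\times[0,\infty)$. Let $\varphi\otimes a\in C_0(E)\otimes C_0(O)$ act by $\varphi(z)\,(a\circ\iota_\lambda)$.

The family $\cF=(\cF_\lambda)$ is an odd, self-adjoint, $\Gamma$-invariant operator on $\mathcal E$. By \eqref{eq:small}, $[\cF,\varphi\otimes a]$ and $(\varphi\otimes a)(1-\cF^2)$ are compact on $\mathcal E$ for the generators $a$, and hence for all $a\in C_0(O)$. Thus $(\mathcal E,\cF)$ is a homotopy, parametrized by $[0,\infty]$, of cycles for $RKK^\Gamma(E;C_0(O),\mathrm{Cl}_n)$. At $\tau=0$ it represents $p_E^*$ of the restriction of $\iota_*[D]$ to $O$. At $\tau=\infty$ it is the zero cycle. By Theorem \ref{thm:MN}, the restriction of $\iota_*[D]$ to $O$ is zero.
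\end{proof}

\begin{example}\label{ex:sphere}
Let $M=S^n$ be the unit sphere and let $\Gamma$ be trivial, so that $\kappa=n(n-1)$. If $R<\pi/2$, each measure in $P_R(S^n)$ has non-zero barycenter in $\R^{n+1}$. Normalizing the barycenter retracts $P_R(S^n)$ onto $S^n$. Since $[D]$ is the fundamental class, $\iota_*[D]\neq0$. So no vanishing theorem of this kind can hold at a scale below $\frac\pi2\sqrt{n(n-1)/\kappa}$.
\end{example}

\subsection{Vanishing of the algebraic index}
In this subsection $n$ is even and the scalars are complex. We check that the usual assembly map is defined before completion.

\begin{proposition}\label{prop:alg}
For each $R$, there is a homomorphism
$$KK^\Gamma(C_0(P_R(M)),\C)\to K_0(\C[M]^\Gamma)$$
that sends the complexification of $\iota_*[D]$ to $\ind_{\mathrm{alg}}(D)$.
\end{proposition}

\begin{proof}
Write $P=P_R(M)$. By a \emph{module} we mean a separable Hilbert space with a non-degenerate covariant representation of $(C_0(P),\Gamma)$. Propagation is measured by the distance between supports of measures. Call a bounded operator $T$ between modules \emph{pseudolocal} if $aT-Ta$ and $a(\gamma T\gamma^{-1}-T)$ are compact for all $a\in C_0(P)$ and $\gamma\in\Gamma$. Call it \emph{elliptic} if it also has a pseudolocal inverse modulo locally compact operators.

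Choose real functions $\phi_i\in C_c(P)$ with $\sum_{i,\gamma}(\gamma\phi_i)^2=1$, the sum being locally finite, such that all measures in $\supp\phi_i$ are supported in one ball $B(q_i,R+1)$. For pseudolocal $T$, the operator
$$\Theta(T)=\sum_{i,\gamma}\gamma(\phi_iT\phi_i)\gamma^{-1}$$
is bounded and invariant, has finite propagation, and differs from $T$ by a locally compact operator. If $T\colon\cH^+\to\cH^-$ is elliptic, then $\Theta(T)$ is invertible modulo invariant, locally compact operators of finite propagation. It therefore has an index in $K_0$ of the algebra of such operators on $\cH=\cH^+\oplus\cH^-$.

Choose unit vectors $e_i\in L^2(M)$ supported in $B(q_i,1)$. The formula
$$V\xi=\sum_{i,\gamma}\gamma e_i\otimes\delta_\gamma\otimes\delta_i\otimes\phi_i\gamma^{-1}\xi$$
defines an equivariant isometry of finite propagation from $\cH$ to the admissible module $L^2(M)\otimes l^2(\Gamma)\otimes l^2(\mathbb N)\otimes\cH$. Here $\Gamma$ acts trivially on the last two factors. Conjugation by $V$ carries the index to a class $I(T)\in K_0(\C[M]^\Gamma)$. Any other such isometry $V'$ gives the same class, because $V'V^*$ is a multiplier of $\C[M]^\Gamma$.

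The class $I(T)$ depends only on $T$ modulo locally compact operators, and it is additive under direct sums and compositions. It vanishes on degenerate cycles, and it equals $\ind_{\mathrm{alg}}(D)$ on the Dirac cycle. The equivalence relation of $KK^\Gamma$ is generated by unitary equivalence, addition of degenerate cycles, and operator homotopy (see \cite{Ska}, and \cite[\S5]{BS} for the equivariant case). It remains to treat operator homotopies.

If $T$ and $T'$ are nearby members of an operator homotopy, then $T^*T'$ is close to $1$ in the $C^*$-algebra of pseudolocal operators modulo locally compact ones. In that algebra it equals $\exp A$ for some pseudolocal $A$. So it suffices to show that $I(\exp A)=0$. Let $k$ be the compact diagonal operator on $l^2(\mathbb N)$ with eigenvalue $2^{-j}$ of multiplicity $2^j$ for each $j\geq0$. Then $A'=A\otimes k$ is pseudolocal, and $A'\cong A\oplus\frac12A'\oplus\frac12A'$. Therefore
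$$I(\exp A')=I(\exp A)+2I(\exp\tfrac12A')=I(\exp A)+I(\exp A'),$$
and $I(\exp A)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Lemma \ref{lem:sigma} shows that $\sigma_r$ is bounded in the three cases listed. Theorem \ref{thm:main} with $s=\sup\sigma_r$ gives $\iota_*[D]=0$ in $KO_n^\Gamma(P_R(M))$, and hence in the direct limit. For even $n$, Proposition \ref{prop:alg} then gives $\ind_{\mathrm{alg}}(D)=0$.
\end{proof}

\end{document}
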